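\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PF}{\mathcal P}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathsf D}
\newcommand{\Ent}{\mathsf H}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{The total variation threshold for uniform parking functions\\
via a covariance inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kortchemski showed that the first $k$ coordinates of a uniform parking
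function of size $n$ are at total variation distance of order
$1\wedge\sqrt{k\log(k+1)/n}$ from independent uniform variables, and
he found the limit of this distance when $k$ has order $n/\log n$.
His proof relies on the theory of Lorentzian polynomials, a strengthened
Han inequality and a general theorem on product measures. We give a
short, self-contained proof of both results that requires none of these.
The dependence between coordinates is handled by a single covariance
inequality, proved by backward induction. The distance is then read off
from one linear statistic.
\end{abstract}

\section{Introduction}

Each coordinate of a uniform parking function of size $n$ is nearly
uniform on $\{1,\ldots,n\}$, with a slight bias towards low values.
Kortchemski~\cite{Kor26} recently showed that this bias becomes visible
in total variation once about $n/\log n$ coordinates are revealed.
The aim of this note is to prove his results, at full strength, with
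textbook tools only.

Write $[n]=\{1,\ldots,n\}$. The set $\PF_n$ of \emph{parking functions}
of size $n$ consists of the vectors in $[n]^n$ that have at least $j$
entries in $[j]$, for each $j\in[n]$. It is invariant under permuting the
entries and stable under lowering an entry. Konheim and Weiss~\cite{KW66}
showed that $|\PF_n|=(n+1)^{n-1}$. We draw $(Z_1,\ldots,Z_n)$ uniformly
from $\PF_n$ and compare the law $P_{n,k}$ of $(Z_1,\ldots,Z_k)$ with
the uniform law $Q_{n,k}$ on $[n]^k$, in the distance
$\TV(P,Q)=\frac12\sum_x|P(x)-Q(x)|$.

The case $k=1$ goes back to Diaconis and Hicks~\cite{DH17}.
Bellin~\cite{Bel23} obtained the upper bound $O(k/\sqrt n)$ and asked
whether the distance tends to zero for all $k=o(n)$. The main theorem
of~\cite{Kor26} shows that it does not, and gives its exact order.

\begin{theorem}[{\cite[Theorem~1.1]{Kor26}}]
\label{thm:main}
For some absolute constant $C\ge1$, the bounds
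\begin{equation}
\label{eq:main}
 \sqrt{\frac{b}{C+b}}\le\TV(P_{n,k},Q_{n,k})\le1\wedge C\sqrt b,
 \qquad\text{where } b=\frac{k\log(k+1)}n,
\end{equation}
hold whenever $n\ge2$ and $1\le k\le n$.
\end{theorem}

Our argument also recovers the shape of the transition. Below, $\Phi$
is the distribution function of a standard Gaussian variable, with
$\Phi(\infty)=1$.

\begin{theorem}[{\cite[Theorem~1.2]{Kor26}}]
\label{thm:profile}
Let $k_n\in[n]$ be such that $k_n\log n/n$ has a limit
$\lambda\in[0,\infty]$. Then $\TV(P_{n,k_n},Q_{n,k_n})$ tends to
$2\Phi(\sqrt{\lambda/\pi})-1$.
\end{theorem}

As in~\cite{Kor26}, we pass through the product measure
$\mu_n^{\otimes k}$, where $\mu_n$ is the law of $Z_1$. The estimate that
permits this is the hardest step there. We prove it directly, with the
same constant. Here $\KL$ stands for relative entropy.

\begin{proposition}[{\cite[Proposition~1.3]{Kor26}}]
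\label{prop:decoupling}
If $n\ge2$ and $1\le k\le n$, then
$$
 \KL(P_{n,k}\Vert\mu_n^{\otimes k})\le\frac{k(k-1)}{n(n-1)}\log n,
 \qquad\text{and hence}\qquad
 \TV(P_{n,k},\mu_n^{\otimes k})\le\frac kn\sqrt{\log n}.
$$
\end{proposition}

\paragraph{Main steps of the proof.}
Given all the other coordinates, two coordinates are uniform on a square
with a corner removed, and a two-line computation shows that they are
negatively correlated. This property survives as the conditioning is
removed, one coordinate at a time (Lemma~\ref{lem:covariance}).
By Jensen's inequality, it forces the entropy of $(Z_1,\ldots,Z_m)$ to
have nonpositive third differences in $m$, which gives
Proposition~\ref{prop:decoupling}. Theorem~\ref{thm:main} then comes
from the statistic $T(x)=\sum_{i\le k}(n\mu_n(x_i)-1)$. When $b$ is small,
the distance is essentially half the mean of $|T|$ under $Q_{n,k}$.
Otherwise $T$ separates the two laws, its variance being controlled by
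the same covariance inequality.

The proof in~\cite{Kor26} invokes the product, support and equivalence
theorems of Br\"and\'en and Huh~\cite{BH20} for Lorentzian polynomials.
It also uses the strengthened Han inequality of Lee and Seo~\cite{LS26},
a bound on product moments, and the description of the distance between
product measures by Avital, Kontorovich, Vershynin and Zou~\cite{AKVZ26}.
None of these is used here, and no generating polynomial appears.

Several individual steps have precedents. The induction in
Lemma~\ref{lem:covariance} is Oppenheim's trickle-down
argument~\cite{Opp18}, which was applied to matroids in~\cite{ALOV24}.
The inequality in Lemma~\ref{lem:triple} is the three-variable case of
that of Lee and Seo. Its proof is a scalar instance of the two-particle
step in Ercan's recent proof of entropy contraction for Lorentzian
laws~\cite{Erc26}. The linearization of a product density is also used
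in~\cite{AKVZ26}. The bound on the total entropy in
Section~\ref{sec:approximation} and the Gaussian limit of the likelihood
ratio in Section~\ref{sec:profile} follow~\cite{Kor26}.

\paragraph{Notation.}
The letters $c,C$ stand for positive absolute constants whose values
may vary, and the constants implied by $O(\cdot)$ and $\asymp$ are absolute
too. Logarithms are natural. We always assume $n\ge2$, and abbreviate
$\mu=\mu_n$, $P=P_{n,k}$ and $Q=Q_{n,k}$.

\section{Marginals and covariances}
\label{sec:preliminaries}

For $j\in[n]$, let
$$
 g(j)=n\mu(j)-1,\qquad d(j)=j\wedge(n+1-j).
$$
Thus $1+g$ is the density of $Z_1$ with respect to the uniform law, and
$\sum_jg(j)=0$.

\subsection{One coordinate}

\begin{lemma}
\label{lem:marginal}
For all $j\in[n]$,
\begin{equation}
\label{eq:g}
 |g(j)|=\sqrt{\frac2{\pi d(j)}}+O\bigl(d(j)^{-3/2}+n^{-1/2}\bigr).
\end{equation}
In particular, $|g(j)|\le C/\sqrt{d(j)}$ and
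$\sum_jg(j)^2=\frac4\pi\log n+O(1)$. Also, $\sum_jg(j)^2\asymp\log n$.
\end{lemma}

\begin{proof}
We first recall the count of~\cite[Corollary~1]{DH17}. For $1\le i<n$,
the number $|\PF_n|(\mu(i)-\mu(i+1))$ counts the $y\in[n]^{n-1}$ with
$(i,y)\in\PF_n$ and $(i+1,y)\notin\PF_n$. Raising the first entry from
$i$ to $i+1$ affects only the $i$-th constraint. So these $y$ are exactly
the shuffles of a parking function of size $i-1$ with a parking function
of size $n-i$ shifted by $i$. With $q_i=e^{-i}i^{i-1}/i!$, this gives
$$
 g(i)-g(i+1)
 =n\binom{n-1}{i-1}\frac{i^{i-2}(n+1-i)^{n-1-i}}{(n+1)^{n-1}}
 =\frac{q_iq_{n+1-i}}{q_{n+1}}>0.
$$
By Stirling's formula, $q_i=(2\pi)^{-1/2}i^{-3/2}e^{O(1/i)}$, so
$$
 g(i)-g(i+1)=(2\pi)^{-1/2}d(i)^{-3/2}
 +O\bigl(d(i)^{-5/2}+d(i)^{-1/2}n^{-1}\bigr).
$$
Sum over $i$ between $j$ and $h=\lceil n/2\rceil$. Then $d(i)$ runs
through the integers between $d(j)$ and $n/2$, up to a bounded number of
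terms at either end. Hence~\eqref{eq:g} holds with $|g(j)-g(h)|$ in place
of $|g(j)|$. As $g$ has mean zero,
$|g(h)|\le\frac1n\sum_j|g(j)-g(h)|=O(n^{-1/2})$, and~\eqref{eq:g} follows.
Squaring gives
$g(j)^2=2/(\pi d(j))+O(d(j)^{-2}+(nd(j))^{-1/2})$, which we sum over $j$.
The last claim extends to small $n$ because $g$ is not identically zero.
\end{proof}

\subsection{Two coordinates}

\begin{lemma}
\label{lem:covariance}
Let $0\le m\le n-2$. Conditionally on any possible value $z$ of
$(Z_1,\ldots,Z_m)$,
$$
 \Cov\bigl(\varphi(Z_{m+1}),\varphi(Z_{m+2})\bigr)\le0
 \qquad\text{for every }\varphi:[n]\to\mathbb R.
$$
\end{lemma}

\begin{proof}
Work under the conditional law and put $(X,Y)=(Z_{m+1},Z_{m+2})$.
We must show that $\E[\varphi(X)\varphi(Y)]\le0$ whenever
$\E[\varphi(X)]=0$. We use backward induction on $m$.

\smallskip
\noindent\emph{The case $m=n-2$.}
The deficit $j-\#\{i:z_i\le j\}$ never exceeds $2$, since $z$ can be
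completed, and it equals $2$ at $j=n$. Let $u\le v$ be the first values
of $j$ at which it is at least $1$ and at least $2$, respectively.
Then $(z,x,y)\in\PF_n$ if and only if $x\wedge y\le u$ and $x\vee y\le v$,
so $(X,Y)$ is uniform on the set of such pairs. Put
$\alpha=\sum_{x\le u}\varphi(x)$ and $\beta=\sum_{u<x\le v}\varphi(x)$.
The condition $\E[\varphi(X)]=0$ reads $v\alpha+u\beta=0$, and
$\E[\varphi(X)\varphi(Y)]$ is a positive multiple of
$$
 \alpha^2+2\alpha\beta=\alpha^2(1-2v/u)\le0.
$$

\noindent\emph{The case $m\le n-3$.}
By exchangeability, the operator $K\varphi(x)=\E[\varphi(Y)\mid X=x]$ is
self-adjoint on $L^2$ of the law of $X$, and it preserves the subspace
of centered functions. It suffices to show that its eigenvalues on this
subspace are nonpositive. Let $K\varphi=\theta\varphi$, with
$\E[\varphi(X)]=0$ and $\E[\varphi(X)^2]=1$, and put $W=Z_{m+3}$.
By exchangeability again, the induction hypothesis applies to $(X,Y)$
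given $W$, and
$\E[\varphi(X)\mid W]=\E[\varphi(Y)\mid W]=\theta\varphi(W)$. Therefore
$$
 \theta=\E[\varphi(X)\varphi(Y)]
 \le\E\bigl[\E[\varphi(X)\mid W]\,\E[\varphi(Y)\mid W]\bigr]=\theta^2.
$$
Since $Y$ can always be lowered to $1$, we have $\P(X=x,Y=1)>0$ for every
possible value $x$ of $X$. As $\varphi$ is not constant,
$2-2\theta=\E[(\varphi(X)-\varphi(Y))^2]>0$. Thus $\theta<1$, and
$\theta\le\theta^2$ forces $\theta\le0$.
\end{proof}

\section{Comparison with the product of the marginals}
\label{sec:approximation}

Let $\Ent$ denote Shannon entropy.

\begin{lemma}
\label{lem:triple}
Let $(X,Y,W)$ be an exchangeable triple with finitely many values, such
that $\Cov(\varphi(X),\varphi(Y))\le0$ for every real function $\varphi$.
Then
$$
 \Ent(X,Y,W)-3\Ent(X,Y)+3\Ent(X)\le0.
$$
\end{lemma}

\begin{proof}
Write $p$ for the mass function of one, two or three of the variables,
and let $x,y,w$ range over the support of $X$. The function
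$\varphi_w(x)=p(x,w)/(p(x)p(w))$ satisfies $\E[\varphi_w(X)]=1$, so
$\E[\varphi_w(X)\varphi_w(Y)]\le1$. The quantity to be bounded is the
left-hand side below, and Jensen's inequality gives
\begin{align*}
 \E\left[\log\frac{p(X,Y)\,p(X,W)\,p(Y,W)}{p(X)\,p(Y)\,p(W)\,p(X,Y,W)}\right]
 &\le\log\sum_{x,y,w}\frac{p(x,y)\,p(x,w)\,p(y,w)}{p(x)\,p(y)\,p(w)}\\
 &=\log\sum_wp(w)\,\E[\varphi_w(X)\varphi_w(Y)]\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decoupling}]
Let $H_m=\Ent(Z_1,\ldots,Z_m)$, with $H_0=0$. For $0\le m\le n-3$,
Lemma~\ref{lem:covariance} lets us apply Lemma~\ref{lem:triple} to
$(Z_{m+1},Z_{m+2},Z_{m+3})$ given $(Z_1,\ldots,Z_m)$. Averaging over the
conditioning, we get
$$
 H_{m+3}-3H_{m+2}+3H_{m+1}-H_m\le0.
$$
Set $D_m=mH_1-H_m$, which equals $\KL(P_{n,m}\Vert\mu^{\otimes m})$ for
$m\ge1$. The display says that the sequence $a_m=D_{m+1}-D_m$,
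$0\le m<n$, is convex. Since $D_0=D_1=0$, we have $a_0=0$, so $a_m/m$ is
nondecreasing. Now $D_k/\binom k2$ is the average of $a_m/m$ over
$1\le m<k$ with weights $m$, so it is nondecreasing for $2\le k\le n$.
Finally,
$$
 D_n=nH_1-\log|\PF_n|\le n\log n-(n-1)\log(n+1)\le\log n.
$$
This gives the first bound, and Pinsker's inequality
$\TV\le\sqrt{\KL/2}$ gives the second.
\end{proof}

\section{Estimates in total variation}
\label{sec:estimates}

For $x\in[n]^k$, put
$$
 T(x)=\sum_{i=1}^kg(x_i),\qquad
 \Lambda(x)=\prod_{i=1}^k\bigl(1+g(x_i)\bigr),\qquad
 s=\frac kn\sum_{j=1}^ng(j)^2\asymp\frac{k\log n}n.
$$
Then $\Lambda$ is the density of $\mu^{\otimes k}$ with respect to $Q$.
Under $Q$, the variables $g(x_i)$ are independent and centered, and $T$
has variance $s$.

\subsection{A linear statistic and the uniform bounds}

\begin{lemma}
\label{lem:linear}
We always have
\begin{equation}
\label{eq:separation}
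 \TV(P,Q)\ge\frac s{s+C}.
\end{equation}
If $s\le1$, then also
\begin{equation}
\label{eq:linear}
 \TV(P,Q)=\tfrac12\E_Q|T|+O(s).
\end{equation}
\end{lemma}

\begin{proof}
We have $\E_P[T]=\frac kn\sum_j(1+g(j))g(j)=s$. By
Lemma~\ref{lem:covariance} with $m=0$ and the boundedness of $g$,
$\Var_P(T)\le k\,\E[g(Z_1)^2]\le Cs$. The Cauchy--Schwarz inequality,
applied to $s=\sum_x(P(x)-Q(x))(T(x)-s/2)$, yields
$$
 s^2\le2\TV(P,Q)\sum_x\bigl(P(x)+Q(x)\bigr)\bigl(T(x)-s/2\bigr)^2
 \le\TV(P,Q)\,(Cs+s^2),
$$
which is~\eqref{eq:separation}.

Next, $\Lambda-1-T$ is the sum of the products $\prod_{i\in I}g(x_i)$
over the sets $I\subseteq[k]$ with $|I|\ge2$. These products are
orthogonal under $Q$, so for $s\le1$,
$$
 \E_Q\bigl[(\Lambda-1-T)^2\bigr]=\sum_{r=2}^k\binom kr\Bigl(\frac sk\Bigr)^r
 \le e^s-1-s\le s^2.
$$
Hence $\TV(\mu^{\otimes k},Q)=\frac12\E_Q|\Lambda-1|=\frac12\E_Q|T|+O(s)$.
Proposition~\ref{prop:decoupling} gives $\TV(P,\mu^{\otimes k})=O(s)$,
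and~\eqref{eq:linear} follows.
\end{proof}

\begin{lemma}
\label{lem:first_moment}
If $k/n$ is at most a suitable positive absolute constant, then
$\E_Q|T|\asymp\sqrt b$.
\end{lemma}

\begin{proof}
By~\eqref{eq:g}, there are absolute constants $j_0\ge4$ and
$\varepsilon\in(0,1/2]$ such that $g(j)^2\ge1/(4j)$ for
$j_0\le j\le\varepsilon n$. Put $\ell=\varepsilon n/(2k)$, and assume that
$k/n$ is so small that $\ell\ge j_0$. The set $A=\{j:d(j)<\ell\}$
satisfies $|A|\ge\ell$ and $\sum_{j\in A}|g(j)|\le C\sqrt\ell$.

Define $\bar g$ by replacing the values of $g$ on $A$ with their average,
and let $\bar T(x)=\sum_i\bar g(x_i)$. Under $Q$, the variable $\bar T$ is
the conditional expectation of $T$ given the vector obtained from $x$ by
merging all values in $A$ into one symbol. Consequently
\begin{equation}
\label{eq:sandwich}
 \E_Q|\bar T|\le\E_Q|T|
 \le\E_Q|\bar T|+\frac{2k}n\sum_{j\in A}|g(j)|
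 \le\E_Q|\bar T|+C\sqrt b.
\end{equation}
The function $\bar g$ has mean zero, and $\max\bar g^2\le C/\ell\le Cb$.
Moreover,
$$
 \frac14\sum_{\ell\le j\le2k\ell}\frac1j\le\sum_{j=1}^n\bar g(j)^2
 \le C+C\sum_{\ell\le j\le n}\frac1j,
$$
and both extreme terms have order $\log(k+1)$. Thus
$\E_Q[\bar T^2]\asymp b$, and
$$
 \E_Q[\bar T^4]\le3\,\E_Q[\bar T^2]^2+\E_Q[\bar T^2]\max\bar g^2\le Cb^2.
$$
By H\"older's inequality,
$\E_Q[\bar T^2]^{3/2}\,\E_Q[\bar T^4]^{-1/2}\le\E_Q|\bar T|
\le\E_Q[\bar T^2]^{1/2}$.
So $\E_Q|\bar T|\asymp\sqrt b$, and~\eqref{eq:sandwich} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Small $b$.}
We have $k/n\le2b$. For $b\le1$, the bound $\log t\le4t^{1/4}$ gives
$$
 s\le C\Bigl(\frac kn\log k+\frac kn\log\frac nk\Bigr)\le Cb^{3/4}.
$$
By~\eqref{eq:linear} and Lemma~\ref{lem:first_moment}, there is therefore
an absolute constant $b_0>0$ such that $\TV(P,Q)\asymp\sqrt b$ for
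$b\le b_0$. This implies~\eqref{eq:main} in that range.

\smallskip
\noindent\emph{Large $b$.}
For $b>b_0$, the upper bound is trivial once $C\ge b_0^{-1/2}$.
Since $\log(k+1)\le2\log n$, we have $s\ge cb$.
Then~\eqref{eq:separation} gives, for an absolute constant $C_1$,
$$
 \TV(P,Q)^2\ge\Bigl(\frac b{b+C_1}\Bigr)^2\ge\frac b{b+2C_1+C_1^2/b_0},
$$
which is the lower bound.
\end{proof}

\subsection{The critical window}
\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Write $k=k_n$. If $\lambda=\infty$, then $s\to\infty$
and~\eqref{eq:separation} applies. Otherwise $k/n\to0$, and
Lemma~\ref{lem:marginal} gives $s\to\sigma^2$, where
$\sigma^2=4\lambda/\pi$. By Proposition~\ref{prop:decoupling}, we may
replace $P$ with $\mu^{\otimes k}$.

We work under $Q$. Since $\sum_j|g(j)|^3\le C$, the variable
$R=\sum_i|g(x_i)|^3$ has mean $O(k/n)$. Lyapunov's central limit theorem
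shows that $T$ converges in law to $\sigma G$, with $G$ standard Gaussian
(for $\lambda=0$, use $s\to0$ instead). The variable $V=\sum_ig(x_i)^2$
has mean $s$ and variance $O(k/n)$. On the event $\{R\le1/8\}$, whose
probability tends to one, Taylor's formula gives
$\log\Lambda=T-V/2+O(R)$. Hence $\Lambda$ converges in law to
$e^{\sigma G-\sigma^2/2}$. As $t\mapsto(1-t)_+$ is bounded and continuous
on $[0,\infty)$,
$$
 \TV(\mu^{\otimes k},Q)=\E_Q[(1-\Lambda)_+]
 \longrightarrow\E\bigl[(1-e^{\sigma G-\sigma^2/2})_+\bigr]
 =\Phi(\sigma/2)-\Phi(-\sigma/2).
$$
This is the stated limit, because $\sigma/2=\sqrt{\lambda/\pi}$.
\end{proof}

\section{AI use}

This note was written by an AI model. Its proofs have not been checked
in a proof assistant.

\end{document}
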